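# A Non-perturbative BRST Method for Non-abelian Lattice Gauge Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct the Kugo–Ojima BRST formalism, without perturbation theory, for Wilson's lattice gauge theory in finite spatial volume. The gauge group is any compact connected Lie group and the dimension is arbitrary. The BRST transformation is the usual nilpotent one. The gauge function is the usual lattice divergence plus a nearest-neighbour term of third order in the fields.

The Faddeev–Popov integral of this gauge equals one on every orbit, which resolves Neuberger's $0/0$ problem. At every coupling the correlation functions determine a Krein space with a selfadjoint BRST charge and a transfer operator. The BRST physical space is positive definite and equals the Dirac physical space, with no extra selection condition. The physical algebras and transfer operators also agree.

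On a lattice with a Dirichlet wall we prove an a priori estimate for all Gribov copies. It shows that the classical vacuum has no copies, that the weak coupling expansion is Faddeev–Popov perturbation theory, and that at weak coupling there is a unique BRST invariant vacuum. For fully periodic lattices we give a translation invariant gauge whose Faddeev–Popov integral is a power of the number of spanning trees.

## 1 Introduction

Kugo and Ojima [12] describe a gauge theory in a covariant gauge by an indefinite inner product space and a hermitian charge $Q$ with $Q^2=0$. The physical space is $\operatorname{Ker}Q/\operatorname{Ran}Q$. Their argument for its positivity assumes that the theory exists and is asymptotically complete.

Horuzhy and Voronin [11] and Costello [2] analysed the operator theory of such charges. Costello proved that the method agrees with the Dirac constraint method for the free electromagnetic field. He also showed that Hamiltonian BRST can produce multiple copies of the physical space (the MCPS problem), with an indefinite inner product. In [2, §6.3–6.4] he asks for a well-defined Lagrangian BRST method for non-abelian gauge theories, whether its physical space is positive, and whether conditions beyond $Q$ are needed. We answer these questions for lattice gauge theory.

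The obstacle is the Gribov ambiguity [8, 22]. Hirschfeld [10] and Fujikawa [5] proposed that the BRST method [1] survives it because Gribov copies are counted with signs. Neuberger [16] then proved that for every smooth lattice gauge function the signed count is zero, so that gauge invariant expectations take the form $0/0$.

Several ways around this theorem have been studied.

- Testa [26] used a gauge function that winds around $U(1)$.
- Schaden [18] and Golterman and Shamir [7] fixed the gauge only up to a maximal torus.
- The actions of [20] and [25] give up nilpotence. Unitarity beyond perturbation theory is stated as an open question in [20].
- Shamir [19] removed the lattice copies of the classical vacuum by an irrelevant term, at the cost of BRST symmetry.

The closest earlier work is the stereographic gauge of von Smekal and collaborators [23, 24], in which every link variable is made non-compact. Its Faddeev–Popov operator is positive for $U(1)$. For $SU(2)$ the non-vanishing of the count is supported by topological arguments and low dimensional models, and independence of the orbit is delicate [15]. We take from this work the idea of a gauge function that diverges on a null set. The dependence of BRST inner products on Gribov copies was studied in mechanical models in [4].

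Our construction makes only the links of a spatial tree non-compact. To our knowledge it gives the first non-perturbative no-ghost theorem for a non-abelian lattice gauge theory in a local covariant gauge. As usual on the lattice, "covariant" refers to the classical continuum limit of the gauge function.

The sections are arranged as follows.

Section 2 recalls the Faddeev–Popov weight and explains the idea. Section 3 defines the field algebra and its integral. Section 4 defines the gauge and shows that its Faddeev–Popov integral is one (Theorem 4.2).

Section 5 constructs the state space and proves the equivalence with the Dirac method (Theorems 5.2 and 5.4).

Section 6 estimates the Gribov copies (Theorem 6.2), derives the weak coupling expansion (Theorem 6.3) and constructs the vacuum (Theorem 6.4). Section 7 treats fully periodic lattices, and Section 8 states what remains open.

We use the following conventions.

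- $G\subset U(n)$ is compact, connected and non-trivial, with Lie algebra $\mathfrak g$. For matrices, $A\cdot B=\operatorname{Re}\operatorname{tr}A^*B$ and $|A|^2=A\cdot A$. Haar measure is the Riemannian volume.
- $\varphi(U)=\frac12|U-1|^2$, and $\ell(U)$ is the orthogonal projection of $U$ onto $\mathfrak g$. Thus $\ell(U^{-1})=-\ell(U)$, $|\ell(e^X)|\le|X|$ and $\ell(e^X)=X+O(|X|^3)$.
- The spacetime dimension is $d\ge2$. A dot between lattice fields includes the sum over sites.
- The measure $db$ contains a factor $(2\pi)^{-1}$ per component, and $\int dc\,d\bar c\;e^{-\bar c\cdot Ac}=\det A$. The $b$-integral is always performed first.

## 2 Heuristics

Link variables satisfy $U_{wv}=U_{vw}^{-1}$ and transform by $(U^g)_{vw}=g_vU_{vw}g_w^{-1}$. Each site carries a $\mathfrak g$-valued multiplier $b_v$ and odd ghosts $c_v,\bar c_v$. The BRST superderivation is

$$sU_{vw}=c_vU_{vw}-U_{vw}c_w,\qquad sc_v=\tfrac12[c_v,c_v],\qquad s\bar c_v=ib_v,\qquad sb_v=0, \tag{2.1}$$

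and $s^2=0$. Given a gauge function $F=(F_v(U))$ and a parameter $\xi>0$, the Boltzmann weight is multiplied by $e^{s\Psi}$, where

$$\Psi=\bar c\cdot\Big(F+\frac{i\xi}2b\Big),\qquad s\Psi=ib\cdot F-\frac\xi2|b|^2-\bar c\cdot sF. \tag{2.2}$$

Gauge invariant expectations are unchanged if the *Faddeev–Popov integral*

$$Z_{\rm gf}(U)=\int dg\,db\,dc\,d\bar c\;e^{s\Psi}(U^g) \tag{2.3}$$

is a non-zero constant.

After the $b,c,\bar c$ integrations, (2.3) is the integral of the pull-back of a Gaussian volume form under $g\mapsto F(U^g)$. It is therefore the degree of this map. A smooth map from a closed manifold to a vector space has degree zero, and this is Neuberger's theorem.

The links of a maximal tree are coordinates on each orbit [3]. After removal of a null set, each such link can be replaced by a vector $y_v\in\mathfrak g$ close to its logarithm. We use $y_v$ for one term of the lattice divergence at $v$ and keep all other terms bounded. Then $F=y+\text{bounded}$, which has degree one. Because the tree is spatial, this structure survives the passage to the state space. A further bounded term, of third order, removes the copies of the classical vacuum.

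## 3 General BRST Structures

### 3.1 A chart on the group

**Lemma 3.1.** *There are a conjugation invariant open set $G^\circ\ni1$ of full measure, a bounded smooth equivariant logarithm $u\mapsto X$ on $G^\circ$, and an equivariant diffeomorphism $\kappa:G^\circ\to\mathfrak g$ such that:*

*(i) $\kappa(u)=X+O(|X|^3)$ near $u=1$, and $\kappa(u)\cdot X\ge|X|^2+2d|X|^4$ on $G^\circ$.*

*(ii) Call a function tempered if it and all its derivatives in $y=\kappa(u)$ are polynomially bounded in $y$. Then $X$ is tempered. So are the matrix $\kappa'(u):Y\mapsto\frac d{dt}\kappa(e^{tY}u)|_{t=0}$ and its inverse.*

**Proof.** Let $\mathfrak t$ be the Lie algebra of a maximal torus and $\Gamma=\{\gamma\in\mathfrak t:e^\gamma=1\}$. Put

$$\mathfrak V=\{X\in\mathfrak t:2X\cdot\gamma<|\gamma|^2\ \text{ for all }0\ne\gamma\in\Gamma\},\qquad \mathfrak D=\operatorname{Ad}(G)\mathfrak V.$$

The set $\mathfrak D$ is open, bounded and star-shaped. Take $\Gamma_0=\{\gamma\in\Gamma:0<|\gamma|\le R\}$, with $R$ so large that $\Gamma_0$ already defines $\mathfrak V$ and contains $4\pi\alpha/|\alpha|^2$ for every root $\alpha$. The polynomial

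$$q(X)=\prod_{\gamma\in\Gamma_0}\big(1-2X\cdot\gamma/|\gamma|^2\big)$$

is even and Weyl invariant. By Chevalley's restriction theorem it extends to an invariant polynomial on $\mathfrak g$. Pairing $\gamma$ with $-\gamma$ shows that along each ray $q$ decreases from $1$ at the origin to $0$ on $\partial\mathfrak D$.

On $\mathfrak V$ we have $|\alpha(X)|<2\pi$, and $1-\alpha(X)^2/4\pi^2$ is one of the paired factors of $q$. Hence the Jacobian of $\exp$ satisfies

$$\prod_{\alpha>0}\Big(\frac{\sin(\alpha(X)/2)}{\alpha(X)/2}\Big)^2\ge C^{-1}q(X)^2. \tag{3.1}$$

Suppose $X\in\mathfrak D$ and $e^Y=e^X$. Then $\operatorname{Ad}(e^X)Y=Y$, and the bound on the roots gives $[X,Y]=0$. After conjugation, $X\in\mathfrak V$ and $Y-X\in\Gamma$, so $Y=X$ or $|Y|>|X|$. Thus $\exp$ is a diffeomorphism of $\mathfrak D$ onto an open set $G^\circ$. Its complement lies in the null set $\exp\partial\mathfrak D$.

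Define

$$\kappa(e^X)=\lambda(X)X,\qquad\lambda(X)=\frac{1+2d|X|^2}{q(X)}.$$

Along each ray $\lambda$ increases from $1$ to $\infty$. So $X\mapsto\lambda(X)X$ is a bijection $\mathfrak D\to\mathfrak g$, with Jacobian $\lambda^{\dim G-1}(\lambda+X\cdot\nabla\lambda)\ge1$. Part (i) is immediate.

For (ii), consider the algebra of functions on $\mathfrak D$ generated by $C^\infty(\mathfrak g)$, by $1/q$, and by the reciprocals of the two Jacobians above. Each element is bounded by a power of $1/q$, and $1/q\le C(1+|y|)$. By Cramer's rule this algebra is stable under $\partial/\partial y$ and contains the entries of $\kappa'$ and $\kappa'^{-1}$. ∎

In particular, smooth functions on $G$ are tempered.

### 3.2 Set-up

Let $\Sigma$ be a finite box of the $(d-1)$-dimensional cubic lattice, free or periodic in each direction, with periods at least 3. Fix a non-empty proper subset $\partial\Sigma$. For each $x\notin\partial\Sigma$ choose a neighbour $p(x)$, in such a way that iterating $p$ always leads to $\partial\Sigma$. The main examples are:

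- **The slab.** $\Sigma=\{0,\dots,L\}\times\Sigma'$, with wall $\partial\Sigma=\{0\}\times\Sigma'$ and $p(j,x')=(j-1,x')$.
- **The torus.** $\Sigma$ is periodic, $\partial\Sigma$ is one point, and $p$ comes from a spanning tree.

Spacetime is $\Lambda=I\times\Sigma$, where $I=\{-M,\dots,M\}$ or $I=\mathbb Z/n$ with $n\ge3$. Put $\partial\Lambda=I\times\partial\Sigma$ and $\Lambda^\circ=\Lambda\setminus\partial\Lambda$, and let $p$ act in each time slice.

Links with both ends in $\partial\Lambda$ are fixed to $1$. Gauge transformations equal $1$ on $\partial\Lambda$, and $b,c,\bar c$ vanish there. The Wilson action is $S=\beta\sum_P\varphi(U_P)$, where $U_P$ is the holonomy around the plaquette $P$ and $\beta>0$.

For $v\in\Lambda^\circ$ the *tree link* and its coordinates are

$$u_v=U_{v,p(v)}=e^{X_v},\qquad y_v=\kappa(u_v),\qquad\eta_v=sy_v .$$

We work on the set of full measure where all $u_v\in G^\circ$.

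Each orbit contains exactly one configuration whose tree links equal $1$. Let $m$ denote its remaining links. The equations $u_v(U^g)=g_vu_vg_{p(v)}^{-1}$ are triangular. Hence $U\mapsto(m,u)$ and $g\mapsto u(U^g)$ are diffeomorphisms that preserve Haar measure. By (2.1),

$$\eta_v=\kappa'(u_v)\big(c_v-\operatorname{Ad}(u_v)c_{p(v)}\big).$$

This triangular substitution is tempered, has a tempered inverse, and has determinant $\prod_v\det\kappa'(u_v)>0$. Therefore

$$dU\,dc\,d\bar c=dm\,dy\,d\eta\,d\bar c,\qquad s=\eta\cdot\partial_y+ib\cdot\partial_{\bar c}. \tag{3.2}$$

Since the tree is spatial, the fields in any time interval are expressed by the new variables in the same interval, and conversely.

### 3.3 Field algebra

**Definition 3.2.** The *field algebra* $\mathcal A$ consists of the polynomials in $c,\bar c$ (equivalently in $\eta,\bar c$) whose coefficients $f(m,y,b)$ are smooth, entire in $b$, and have the following property. There is an $R$ such that each derivative $Df$ in $(m,y)$, including $f$ itself, obeys a bound

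$$|Df|\le C(1+|y|+|b|)^k\,e^{R|\operatorname{Im}b|},$$

with $C,k$ depending on $D$.

This algebra is stable under $s$ and, by Cauchy's estimates, under $\partial_b$. It contains all polynomials in $b,c,\bar c$ whose coefficients are smooth functions of the links. It also contains $e^{ib\cdot r}$ whenever $r(m,y)$ is real, bounded and tempered.

Let $\epsilon f$ be the function of $m$ obtained by setting $y=b=\eta=\bar c=0$. For $K\subset\Lambda^\circ$ define

$$\mathsf E_Kf=\int\prod_{v\in K}\Big(dy_v\,db_v\,d\eta_v\,d\bar c_v\;e^{\,ib_v\cdot y_v-\xi|b_v|^2/2-\bar c_v\cdot\eta_v}\Big)f,\qquad\mathsf E=\mathsf E_{\Lambda^\circ}.$$

**Lemma 3.3.** *(i) $\mathsf E_K$ maps $\mathcal A$ into $\mathcal A$, commutes with $s$, and $\mathsf E_K1=1$. For disjoint sets, $\mathsf E_{K\cup K'}=\mathsf E_K\mathsf E_{K'}$. In particular $\mathsf E\,s=0$.*

*(ii) There is a linear map $h:\mathcal A\to\mathcal A$ with $sh+hs=1-\epsilon$.*

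*(iii) If $sf=0$ then $\mathsf Ef=\epsilon f$.*

**Proof.** (i) Shift the contours by $b_v\to b_v+iy_v/\xi$ for $v\in K$. The bosonic weight becomes $\prod_{v\in K}e^{-\xi|b_v|^2/2-|y_v|^2/2\xi}$. The shifted $f$ and its derivatives grow at most exponentially in the integration variables. So the integrals converge absolutely, Fubini's theorem applies, and the bounds of Definition 3.2 pass to $\mathsf E_Kf$. The normalisation is a Gaussian integral.

Let $s_K$ be the part of (3.2) that acts at the sites of $K$. It annihilates the weight. So the integrand of $\mathsf E_Ks_Kf$ is a sum of total derivatives in $y$ and $\bar c$, and its integral vanishes. The remainder $s-s_K$ commutes with $\mathsf E_K$.

(ii) This is the usual contraction of trivial pairs [9]. Put $\sigma=y\cdot\partial_\eta-i\bar c\cdot\partial_b$. Then $s\sigma+\sigma s$ is the Euler derivation in $(y,b,\eta,\bar c)$. So we may take

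$$hf=\int_0^1(\sigma f)(m,ty,tb,t\eta,t\bar c)\,\frac{dt}t .$$

Each term of $\sigma f$ has a factor $y$ or $\bar c$, which cancels $1/t$. Hence $hf\in\mathcal A$.

(iii) Apply $\mathsf E$ to $f=\epsilon f+shf$. ∎

## 4 The Gauge and the Neuberger Problem

**Definition 4.1.** For $v\in\Lambda^\circ$ the gauge function is

$$F_v=y_v+r_v,\qquad r_v=\sum_{w\sim v,\;w\ne p(v)}\big(\ell(U_{vw})+\varphi(U_{vw})X_v\big). \tag{4.1}$$

Thus $F_v$ depends only on the links at $v$, and it is equivariant under constant conjugations. By Lemma 3.1,

$$F_v=\sum_{w\sim v}\ell(U_{vw})+O\big(\max_w|U_{vw}-1|^3\big).$$

The first term is the standard lattice divergence. For the links of a smooth potential at spacing $a$ we get $F=a^2\partial_\mu A_\mu+O(a^3)$ away from the boundary.

With $\Psi$ as in (2.2), define for $f\in\mathcal A$

$$\langle f\rangle=Z^{-1}\int dU\,db\,dc\,d\bar c\;e^{-S+s\Psi}f,$$

where $Z$ is the same integral with $f=1$.

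**Theorem 4.2.** *For every $G$, $\Lambda$, $\beta>0$ and $\xi>0$:*

*(i) $Z_{\rm gf}(U)=1$ for every $U$. For every regular value $\omega$, the equation $F(U^g)=\omega$ has finitely many solutions $g$, and the signs of their Faddeev–Popov determinants sum to $1$.*

*(ii) $Z=\int dm\,e^{-S}>0$, and $\langle sf\rangle=0$ for all $f\in\mathcal A$.*

*(iii) The cohomology of $(\mathcal A,s)$ is the algebra of smooth gauge invariant functions of the links. If $sf=0$, then $\langle f\rangle$ is the expectation of $\epsilon f$ in Wilson's theory.*

**Proof.** The function $r$ is real, bounded and tempered. So

$$e^{s(\bar c\cdot r)}=e^{ib\cdot r}\,e^{-\bar c\cdot sr}$$

belongs to $\mathcal A$. It is $s$-closed, and $\epsilon$ maps it to $1$. By (3.2) and Lemma 3.3(iii),

$$Z_{\rm gf}=\mathsf E\,e^{s(\bar c\cdot r)}=1,\qquad Z\langle f\rangle=\int dm\;e^{-S}\,\mathsf E\big(e^{s(\bar c\cdot r)}f\big). \tag{4.2}$$

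On an orbit, $F$ is the map $y\mapsto y+r(m,y)$. It is properly homotopic to the identity, so it has degree one. This proves (i). Parts (ii) and (iii) follow from (4.2) and Lemma 3.3. ∎

## 5 State Space and Equivalence with the Dirac Method

In this section $I=\{-M,\dots,M\}$. We adapt the reflection construction of Osterwalder and Seiler [17] to an indefinite inner product.

The Dirac physical space consists of the square integrable functions of the spatial links that satisfy the Gauss law at every site of $\Sigma\setminus\partial\Sigma$. Up to a constant factor in the norm, it is

$$\mathcal H_D=L^2(dm_0),$$

where $m_0$ denotes the variables $m$ on the spatial links of one slice. Let $\mathcal H_D^\infty$ be the subspace of smooth functions.

### 5.1 Inner product and charge

Let $\theta$ be the reflection $t\mapsto-t$. Define an antilinear, order reversing involution $\Theta$ of $\mathcal A$ by

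$$(\Theta f)(U,b)=\overline{f(\theta U,-\theta\bar b)},\qquad\Theta c_v^a=c_{\theta v}^a,\qquad\Theta\bar c_v^a=-\bar c_{\theta v}^a ,$$

where $a$ labels an orthonormal basis of $\mathfrak g$. These are the hermiticity assignments of [12]: $c$, $i\bar c$ and $ib$ are hermitian.

A check on generators gives $\Theta sf=(-1)^{|f|}s\Theta f$, where $|f|$ denotes parity. The weight $e^{-S+s\Psi}$ and the monomial $\prod c_v^a\bar c_v^a$ are $\Theta$-invariant. Hence $\langle\Theta f\rangle=\overline{\langle f\rangle}$, and likewise $\Theta\mathsf E_K=\mathsf E_{\theta K}\Theta$.

Let $\mathcal A_+\subset\mathcal A$ be the subalgebra of fields at times $t\ge0$. The form

$$(f,f')=\langle\Theta f\;f'\rangle$$

on $\mathcal A_+$ is hermitian. The *state space* $\mathcal V$ is the quotient of $\mathcal A_+$ by the isotropic subspace of this form.

The identity $\langle s(\Theta f\,f')\rangle=0$ says that $(sf,f')+(f,sf')=0$. So

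$$Q=is$$

factors to a symmetric operator on $\mathcal V$, of ghost number one, with $Q^2=0$.

### 5.2 The Krein space

Let $\mathcal A_\Sigma\subset\mathcal A$ be the algebra of the slice $t=0$. It involves no temporal links. Write $\mathsf E_t$ for $\mathsf E_K$ when $K$ is the set of interior sites at time $t$, and put

$$[\Phi,\Phi']=\int dm_0\;\mathsf E_0(\Theta\Phi\;\Phi'),\qquad\Phi,\Phi'\in\mathcal A_\Sigma .$$

Let $N=\dim G\cdot|\Sigma\setminus\partial\Sigma|$. Let $\mathfrak F$ be the Fock space of Bose annihilators $a_1,a_2$ and Fermi annihilators $f_1,f_2$, each with $N$ components. Denote its vacuum by $\Omega_0$ and its number operator by $\mathcal N$. Let $J$ be the second quantisation of the exchange $1\leftrightarrow2$. Then

$$\mathcal K=\mathcal H_D\otimes\mathfrak F$$

is a Krein space with fundamental symmetry $J$.

**Proposition 5.1.** *There is a linear injection $\iota:\mathcal A_\Sigma\to\mathcal K$ that carries $[\cdot,\cdot]$ to the Krein inner product. It satisfies $\iota\psi=\psi\otimes\Omega_0$ for $\psi\in\mathcal H_D^\infty$, and*

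$$\iota\,s\,\iota^{-1}=\sqrt{2/\xi}\;\big(f_2^*\cdot a_2-a_1^*\cdot f_1\big). \tag{5.1}$$

*Its range contains the products of $\mathcal H_D^\infty$ with finite particle vectors, and lies in the domain of every power of $\mathcal N$. In particular $[\cdot,\cdot]$ is non-degenerate.*

**Proof.** Both the algebra and the form are products of a bosonic and a fermionic factor.

*Bosonic factor.* For a coefficient function $\Phi$ put

$$\hat\Phi(m,y,z)=\int db\;\Phi(m,y,b)\,e^{ib\cdot z-\xi|b|^2/4},$$

$$(\iota\Phi)(m,z_1,z_2)=e^{(|z_1|^2-|z_2|^2)/2\xi}\;\hat\Phi(m,z_1+z_2,z_1).$$

This map is injective. The shift $b\to b+2iz/\xi$ bounds $\hat\Phi$ and each of its derivatives by a polynomial times $e^{-|z|^2/\xi+2R|z|/\xi}$. So $\iota\Phi$ is a Schwartz function of $(z_1,z_2)\in\mathbb R^{2N}$.

The convolution theorem gives

$$\int dy\,db\;\Phi\Phi'\,e^{ib\cdot y-\xi|b|^2/2}=\int dz_1dz_2\;\iota\Phi(z_2,z_1)\,\iota\Phi'(z_1,z_2), \tag{5.2}$$

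since the two exponential prefactors cancel. Also $\iota\Theta\Phi=\overline{\iota\Phi}$. So the form is the $L^2$ product composed with the exchange of $z_1$ and $z_2$.

Realise the Bose oscillators as $a_j=\sqrt{\xi/2}\,(\partial_{z_j}+z_j/\xi)$. Then $\iota1=(\pi\xi)^{-N/2}e^{-(|z_1|^2+|z_2|^2)/2\xi}$ is their vacuum. The polynomials in $y,b$ are mapped onto the finite particle vectors. Differentiating the definition of $\iota$ gives

$$\partial_y\mapsto\sqrt{2/\xi}\;a_2,\qquad ib\mapsto-\sqrt{2/\xi}\;(a_1^*+a_2). \tag{5.3}$$

*Fermionic factor.* On the Grassmann algebra of $\eta,\bar c$ put

$$f_1=\partial_{\bar c},\qquad f_1^*=\bar c+\partial_\eta,\qquad f_2=\partial_\eta,\qquad f_2^*=\eta-\partial_{\bar c}. \tag{5.4}$$

These satisfy the canonical anticommutation relations, and $f_j1=0$. By dimension, they identify the Grassmann algebra with the Fermi–Fock space with vacuum $1$.

Integration by parts against $e^{-\bar c\cdot\eta}$ shows that the adjoints of $f_1$ and $f_2$ for $[\cdot,\cdot]$ are $f_2^*$ and $f_1^*$ respectively. Together with $[1,1]=1$, these relations determine the form. The Krein product given by $J$ satisfies the same relations, so the two agree.

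Substituting (5.3) and (5.4) in (3.2) gives (5.1). ∎

### 5.3 Physical space and physical algebra

**Theorem 5.2.** *For every $G$, $\Sigma$, $M\ge1$, $\beta>0$ and $\xi>0$:*

*(i) $(\mathcal V,Q)$ is isometrically isomorphic to $(\mathcal A_\Sigma,is)$. So $\mathcal V$ is a dense subspace of $\mathcal K$.*

*(ii) The inner product is positive semidefinite on $\operatorname{Ker}Q\subset\mathcal V$, and its null vectors there are exactly $\operatorname{Ran}Q$. The quotient is isometric to $\mathcal H_D^\infty$ and has ghost number zero.*

*(iii) The closure $\overline Q$ is Krein selfadjoint and 2-nilpotent, and has closed range. Moreover*

$$\operatorname{Ker}\overline Q=(\mathcal H_D\otimes\Omega_0)\oplus\operatorname{Ran}\overline Q,$$

*so that $\operatorname{Ker}\overline Q/\operatorname{Ran}\overline Q\cong\mathcal H_D$ isometrically.*

*(iv) Let $\gamma$ be the grading automorphism. Let $\mathcal B$ be the algebra of bounded operators $B$ on $\mathcal K$ that preserve $D(\overline Q)$ and for which $\delta(B)=\overline QB-\gamma(B)\overline Q$ is bounded. Then in $\mathcal B$ we have $\operatorname{Ker}\delta/\operatorname{Ran}\delta\cong B(\mathcal H_D)$.*

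**Proof.** (i) Split the sum in (4.1) as $r=r^0+r^++r^-$, according to whether $w$ lies in the same, the next or the previous slice. Let $S_+$ consist of half the spatial action at $t=0$ and all plaquettes that contain a site with $t>0$. Put

$$W=\exp\Big(-S_++s\Big(\sum_{t>0}\bar c_t\cdot r_t+\bar c_0\cdot(\tfrac12r_0^0+r_0^+)\Big)\Big).$$

This is an even, closed and invertible element of $\mathcal A_+$, and $\Theta W\,W=e^{-S+s(\bar c\cdot r)}$.

Define $\Pi:\mathcal A_+\to\mathcal A_\Sigma$ by

$$\Pi f=Z^{-1/2}\int dm_+\;\mathsf E_{\{t>0\}}(Wf),$$

where $m_+$ are the variables $m$ on links with an endpoint at $t>0$. By (4.2) and Lemma 3.3(i),

$$(f,f')=[\Pi f,\Pi f'],\qquad\Pi s=s\Pi .$$

The map $\Pi$ is onto, because $\Pi(W^{-1}\Phi)$ is a fixed positive multiple of $\Phi$ for $\Phi\in\mathcal A_\Sigma$. Since $[\cdot,\cdot]$ is non-degenerate, $\operatorname{Ker}\Pi$ is the isotropic subspace. This proves (i).

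(ii) The homotopy $h$ preserves $\mathcal A_\Sigma$. So a closed $\Phi$ is exact if and only if $\epsilon\Phi=0$. For closed $\Phi,\Phi'$, Lemma 3.3(iii) gives

$$[\Phi,\Phi']=\int dm_0\;\overline{\epsilon\Phi}\;\epsilon\Phi'.$$

Every element of $\mathcal H_D^\infty$ is closed and fixed by $\epsilon$.

(iii) The operator (5.1) preserves each eigenspace of $\mathcal N$, and has norm $O(\sqrt k)$ on the $k$-th one. By Proposition 5.1, $\overline Q$ is the orthogonal sum of its restrictions to these spaces, on the maximal domain. On each of them the commutation relations give

$$JQ^*J=Q,\qquad Q^2=0,\qquad QQ^*+Q^*Q=\tfrac2\xi\,\mathcal N .$$

Let $P_s$ be the projection onto $\mathcal H_D\otimes\Omega_0$, and put $H=\frac\xi2Q^*\mathcal N^{-1}(1-P_s)$. Then $H$ is bounded, maps $\mathcal K$ into $D(\overline Q)$, and satisfies $\overline QH+H\overline Q=1-P_s$ on $D(\overline Q)$. Hence $\operatorname{Ran}\overline Q=\operatorname{Ker}\overline Q\cap\operatorname{Ker}P_s$. Since $JP_s=P_s$, this proves (iii).

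(iv) We follow [2, §3.3]. Elements of $\operatorname{Ker}\delta$ preserve $\operatorname{Ker}\overline Q$ and $\operatorname{Ran}\overline Q$, so $B\mapsto P_sBP_s$ is a homomorphism on $\operatorname{Ker}\delta$. Because $\overline QP_s=0=P_s\overline Q$, it is onto $B(\mathcal H_D)$ and vanishes on $\operatorname{Ran}\delta$. Conversely, for $B\in\operatorname{Ker}\delta$,

$$B-P_sBP_s=\delta\big(HB+P_s\gamma(B)H\big).\qquad∎$$

**Remark 5.3.** (i) Up to normalisation and phases, (5.1) is the abelian Kugo–Ojima charge of [2, §4.2]. So the quartet mechanism holds exactly in the non-abelian theory, after a non-linear change of variables. In the *dsp*-decomposition of [11, 2] we have $\mathcal H_s=\mathcal H_D\otimes\Omega_0$, and there is no MCPS problem.

(ii) One may prefer to generate states only from polynomials in $b,c,\bar c$ with smooth coefficients. This gives a $Q$-invariant subspace of $\mathcal V$. Its closed vectors have non-negative norm, and modulo null vectors they again give $\mathcal H_D^\infty$. Indeed, $\epsilon\Pi\psi=\psi\,\epsilon\Pi1$ for $\psi\in\mathcal H_D^\infty$, and $\epsilon\Pi1=Z^{-1/2}\int dm_+e^{-S_+}$ is smooth and positive.

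### 5.4 Transfer operator

Let $S_{01}$ consist of the plaquettes between times $0$ and $1$ and half the spatial action at each of these times. Let $m_{01}$ be the variables $m$ on the temporal links between them. Define

$$K_{01}=\int dm_{01}\exp\Big(-S_{01}+s\big(\bar c_0\cdot(\tfrac12r_0^0+r_0^+)+\bar c_1\cdot(\tfrac12r_1^0+r_1^-)\big)\Big),$$

$$T\Phi=\int dm_1\;\mathsf E_1(K_{01}\Phi_1),$$

where $\Phi_1$ is $\Phi\in\mathcal A_\Sigma$ translated to time $1$.

The strictly positive symmetric kernel $\epsilon K_{01}=\int dm_{01}e^{-S_{01}}$ defines Wilson's transfer operator $T_W$ on $\mathcal H_D$ [3, 13].

**Theorem 5.4.** *(i) $T$ extends to a Hilbert–Schmidt, Krein selfadjoint operator on $\mathcal K$, and $T\overline Q\subset\overline QT$. On the physical space it induces $T_W$.*

*(ii) For $n\ge3$, $\operatorname{Tr}T^n$ is the gauge fixed partition function $Z_n$ on $\mathbb Z/n\times\Sigma$ with ghosts antiperiodic in time.*

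**Proof.** (i) Apply the bosonic transform of Proposition 5.1 to the coefficients of $K_{01}$ in both slices. The results are Schwartz functions. By (5.2), $\iota T\iota^{-1}$ therefore has a matrix valued Schwartz kernel, so it is Hilbert–Schmidt.

The reflection that exchanges the two slices fixes $K_{01}$, so $T$ is Krein symmetric. Since $K_{01}$ is even and closed, $T$ commutes with $s$ on the core $\mathcal A_\Sigma$. For closed $\Phi$, Lemma 3.3(iii) in the second slice gives $\epsilon T\Phi=T_W\epsilon\Phi$.

(ii) The trace is the cyclic integral of the product of $n$ kernels. By (5.2), the bosonic integrations are those of $Z_n$.

For the fermions, write $\mathsf E^f=\int d\eta\,d\bar c\,e^{-\bar c\cdot\eta}$. An even kernel $\sum_i\phi_i(0)\psi_i(1)$ defines the operator $\Phi\mapsto\sum_i\phi_i\,\mathsf E^f(\psi_i\Phi)$, whose trace is

$$\sum_i\mathsf E^f(\psi_i\phi_i)=\sum_i(-1)^{|\psi_i|}\,\mathsf E^f(\phi_i\psi_i). \tag{5.5}$$

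This identifies the first and last slices with a change of sign of the ghosts. ∎

## 6 Gribov Copies and Weak Coupling

A signed count of one still allows copies that cancel in pairs. Such copies of the classical vacuum would contribute to gauge dependent correlation functions at leading order. We now show that there are none. Throughout this section $\Sigma$ is a slab.

### 6.1 An a priori estimate

We pair the gauge condition with the tree variables $X_v$. This is a lattice form of the Rellich–Pohozaev argument for harmonic maps with constant boundary values, cf. [27]. The third order terms in (4.1) absorb the discretisation errors.

**Lemma 6.1.** *For all $U\in G$ and $X,Y\in\mathfrak g$,*

$$\ell(U)\cdot(X-Y)+\varphi(U)\big(|X|^2+|Y|^2\big)+|X|^4+|Y|^4\ \ge\ \varphi(U)-\varphi(e^{-X}Ue^Y).$$

**Proof.** Put $w=e^Xe^{-Y}-1$, $a=|U-1|$ and $\sigma=|X|+|Y|$. Since $w=\int_0^1e^{tX}(X-Y)e^{-tY}dt$, we have

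$$w=X-Y+R,\qquad|R|\le\tfrac12\sigma|X-Y|\le\tfrac12\sigma^2 .$$

So $|X-Y|\le|w|+\frac12\sigma^2$, and

$$a|R|\le\tfrac12a\sigma|w|+\tfrac14a\sigma^3\le\tfrac12|w|^2+\tfrac14a^2\sigma^2+\tfrac18\sigma^4 .$$

As $1\perp\mathfrak g$, it follows that

$$\varphi(e^{-X}Ue^Y)=\tfrac12|(U-1)-w|^2\ge\varphi(U)-\ell(U)\cdot(X-Y)-\tfrac14a^2\sigma^2-\tfrac18\sigma^4 .$$

Now use $a^2=2\varphi(U)$, $\sigma^2\le2(|X|^2+|Y|^2)$ and $\sigma^4\le8(|X|^4+|Y|^4)$. ∎

Call a link *transverse* if it is parallel to the wall. This includes the temporal links. Define $\mathfrak a,\mathfrak f\ge0$ by

$$\mathfrak a^2=\frac1{|\Lambda^\circ|}\Big(\sum_v|X_v|^2+\sum_{\rm transverse}|U_{vw}-1|^2\Big),\qquad\mathfrak f^2=\frac1{|\Lambda^\circ|}\Big(\sum_v|F_v|^2+\sum_P|U_P-1|^2\Big).$$

**Theorem 6.2.** *For free or periodic time, every configuration with tree links in $G^\circ$ satisfies*

$$\mathfrak a\le12L^2\,\mathfrak f\qquad\text{and}\qquad\mathfrak a\le\max\big(4\,\mathfrak f^{1/3},\;8L\,\mathfrak f\big). \tag{6.1}$$

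*In particular, $U=1$ is the only configuration with $S=0$ and $F=0$.*

**Proof.** Let layer $j$ be the set of sites of $\Lambda$ at distance $j$ from the wall. Let $v^+$ be the site with $p(v^+)=v$, and put $X_{v^+}=0$ if $v$ is in layer $L$. With sums taken over layer $j$, define

$$e_j=\sum_{\rm transverse}\varphi(U_{vw}),\qquad k_j=\tfrac12\sum_v|X_v|^2,\qquad D_j=\sum_v\Big(|X_v|^4+\tfrac12\big(|X_v|-|X_{v^+}|\big)^2\Big).$$

Then $e_0=0$, and we set $k_{L+1}=0$. We estimate $\sum F_v\cdot X_v$ over a layer $j\ge1$ from below.

By Lemma 3.1(i), the tree links at $v$ contribute at least

$$|X_v|^2+2d|X_v|^4-|X_v||X_{v^+}|=\tfrac12\big(|X_v|^2-|X_{v^+}|^2\big)+\tfrac12\big(|X_v|-|X_{v^+}|\big)^2+2d|X_v|^4 .$$

A transverse link $vw$ contributes $\ell(U_{vw})\cdot(X_v-X_w)+\varphi(U_{vw})(|X_v|^2+|X_w|^2)$. Let $P$ be the plaquette with corners $v,w,p(w),p(v)$, and put $\pi_{vw}=|U_P-1|$. Then

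$$\big|e^{-X_v}U_{vw}e^{X_w}-U_{p(v)p(w)}\big|=\pi_{vw}.$$

By Lemma 6.1 the contribution of the link is at least

$$\varphi(U_{vw})-\varphi(U_{p(v)p(w)})-\pi_{vw}|U_{p(v)p(w)}-1|-\tfrac12\pi_{vw}^2-|X_v|^4-|X_w|^4 .$$

Each site meets at most $2d-2$ transverse links. Hence

$$(e_j-e_{j-1})+(k_j-k_{j+1})+D_j\le\rho_j, \tag{6.2}$$

where

$$\rho_j=\sum_v|F_v||X_v|+\sum_{\rm transverse}\Big(\pi_{vw}|U_{p(v)p(w)}-1|+\tfrac12\pi_{vw}^2\Big).$$

Put $\rho=\sum_j\rho_j$. By Cauchy–Schwarz, $\rho\le|\Lambda^\circ|(\mathfrak f\mathfrak a+\frac12\mathfrak f^2)$. Summing (6.2) over all layers, and over the first $j$ layers, gives

$$\sum_jD_j\le\rho,\qquad e_j\le k_{j+1}+\rho .$$

The second inequality implies

$$|\Lambda^\circ|\,\mathfrak a^2\le2\sum_v|X_v|^2+2L\rho .$$

The first yields two bounds. One comes from Cauchy–Schwarz applied to the quartic terms, the other from summing differences along each line of the tree:

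$$\sum_v|X_v|^2\le(|\Lambda^\circ|\rho)^{1/2},\qquad\sum_v|X_v|^2\le2L^2\rho .$$

If $\mathfrak a\le\mathfrak f$ there is nothing to prove. Otherwise $\rho\le2|\Lambda^\circ|\mathfrak f\mathfrak a$, and therefore

$$\mathfrak a^2\le12L^2\mathfrak f\mathfrak a,\qquad\mathfrak a^2\le2(2\mathfrak f\mathfrak a)^{1/2}+4L\mathfrak f\mathfrak a .$$

The latter forces $\mathfrak a^3\le32\mathfrak f$ or $\mathfrak a\le8L\mathfrak f$. This proves (6.1). ∎

The second bound is useful as the spacing $a$ tends to zero. Let $U$ discretise a smooth connection on a fixed slab, with tangential components vanishing on the wall. Every solution of $F(U^g)=0$ has $\mathfrak f=O(a^2)$, while $L=O(a^{-1})$. So $\mathfrak a=O(a^{2/3})$ for *all* Gribov copies.

### 6.2 Perturbation theory

Fix the gauge parameter $\alpha>0$ and put $\xi=\alpha/\beta$. Let $\mathrm d$ be the lattice coboundary on $\mathfrak g$-valued cochains that vanish on the wall.

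**Theorem 6.3.** *Fix $\Lambda$, and let $f$ be a polynomial in $b,c,\bar c$ with coefficients smooth in the links. As $\beta\to\infty$, the configurations outside any neighbourhood of $U=1$ contribute an exponentially small amount to $\langle f\rangle$. The asymptotic expansion of $\langle f\rangle$ to all orders is the Faddeev–Popov perturbation series of $S-s\Psi$ at $U=1$. Its gauge field propagator is $\beta^{-1}(\mathrm d^*\mathrm d+\alpha^{-1}\mathrm d\mathrm d^*)^{-1}$ and its ghost propagator is $(\mathrm d^*\mathrm d)^{-1}$.*

**Proof.** Integrate over $b,c,\bar c$. Up to a common power of $\beta$, the numerator and denominator of $\langle f\rangle$ take the form $\int dU\,\chi\,e^{-\beta\mathcal S}$. Here $\chi$ is a polynomial in $\beta$ with tempered coefficients, and

$$\mathcal S=\sum_P\varphi(U_P)+\frac{|F|^2}{2\alpha}.$$

By Theorem 6.2 there is a $c_0>0$, depending only on $L$ and $\alpha$, such that

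$$\mathcal S\ge4c_0\sum_{\rm links}|U_{vw}-1|^2. \tag{6.3}$$

So $U=1$ is the only zero of $\mathcal S$, and it is non-degenerate. Since $F-y$ is bounded, the product of $e^{-\mathcal S}$ with any tempered function is bounded. This gives the exponential estimate.

Near $U=1$ write $U=e^A$. Then $\mathcal S=\frac12|\mathrm dA|^2+\frac1{2\alpha}|\mathrm d^*A|^2+O(|A|^3)$. At $A=0$ the Faddeev–Popov matrix is the invertible Dirichlet Laplacian $\mathrm d^*\mathrm d$. Laplace's method now gives the stated series. ∎

### 6.3 The vacuum

**Theorem 6.4.** *For each slab $\Sigma$ and each $\alpha>0$ there is a $\beta_0$ such that for $\beta\ge\beta_0$:*

*(i) $\lambda=\|T_W\|$ is an algebraically simple eigenvalue of $T$, and the rest of the spectrum has smaller modulus.*

*(ii) Its eigenvector $\Omega$ satisfies $\overline Q\Omega=0$ and has positive norm. Its class in $\mathcal H_D$ is the ground state of Wilson's theory.*

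*(iii) For every $f\in\mathcal A$ that depends on finitely many times, $\langle f\rangle$ converges as $M\to\infty$. The limit vanishes on $s$-exact elements.*

**Proof.** The operator $T$ need not be normal, so we compare it with the free theory through its traces.

*Step 1: a second kernel with the same traces.* Let $x_t$ consist of the spatial links at time $t$ and the temporal links from $t$ to $t+1$. It ranges over an open subset $\mathcal X$ of a power of $G$. Let $x_*$ be the identity configuration and $\|x\|^2=\sum|U_{vw}-1|^2$ over the links of $x$.

For periodic time write $\mathcal S=\sum_tV(x_t,x_{t+1})$. Here $V\ge0$ contains the plaquettes between $t$ and $t+1$, those at time $t+1$, and $|F_{t+1}|^2/2\alpha$.

The ghost action has the form $\sum_t\bar c_t\cdot(A_tc_{t-1}+B_tc_t+C_tc_{t+1})$. The matrices $A_t,B_t$ depend on $(x_{t-1},x_t)$, and $C_t$ depends on $x_t$. By (4.1), $A_t$ and $C_t$ are bounded and $B_t$ is polynomially bounded in $y_t$.

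Let $\Gamma(x_t,x_{t+1})$ be the operator on the Grassmann algebra of one slice whose kernel, relative to the weight $e^{-\bar c\cdot c}$, is

$$\exp\Big(-\bar c_t\cdot C_tc_{t+1}-\bar c_{t+1}\cdot\big(A_{t+1}c_t+(B_{t+1}-1)c_{t+1}\big)\Big).$$

By (5.5), for $n\ge3$,

$$Z_n=\int_{\mathcal X^n}\operatorname{tr}\prod_{t\in\mathbb Z/n}k(x_t,x_{t+1})\,dx,\qquad k=\Big(\frac\beta{2\pi\alpha}\Big)^{N/2}e^{-\beta V}\,\Gamma. \tag{6.4}$$

*Step 2: a uniform bound.* We use Mañé's construction of a subaction [14]. Put

$$V_0(x,x')=\tfrac12V(x,x')-c_0\big(\|x\|^2+\|x'\|^2\big).$$

The constant in (6.3) does not depend on $n$. So the sum of $V_0$ around every cycle is non-negative. For cycles of length below 3 this follows by repeating them.

Let $\zeta(x)$ be the infimum of the sums of $V_0$ along finite sequences from $x_*$ to $x$. Closing such a sequence shows that $\zeta(x)\ge-V_0(x,x_*)$. So $\zeta$ is finite and upper semicontinuous, and $\zeta(x')\le\zeta(x)+V_0(x,x')$.

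Put $\nu=\beta^{(\dim\mathcal X-N)/2}$, and let $T'$ be the operator with kernel $\nu\,e^{-\beta\zeta(x)}k(x,x')e^{\beta\zeta(x')}$. The function $e^{-V/2}\Gamma$ is bounded. So for $\beta\ge1$ this kernel is bounded by

$$C\beta^{\dim\mathcal X/2}\,e^{-\beta c_0(\|x\|^2+\|x'\|^2)}.$$

Hence the Hilbert–Schmidt norm of $T'$ is bounded uniformly in $\beta\ge1$. The factors $e^{\pm\beta\zeta}$ cancel in (6.4), so $\operatorname{Tr}T'^n=\nu^nZ_n=\operatorname{Tr}(\nu T)^n$ for $n\ge3$.

*Step 3: the limit of the traces.* For fixed $n$, Laplace's method applies as in Theorem 6.3. It gives

$$\lim_{\beta\to\infty}\nu^nZ_n=C^n\,\det\Delta_0^{\rm anti}\;(\det\Delta_1)^{-1/2}.$$

Here $\Delta_0^{\rm anti}$ is the antiperiodic Laplacian on 0-cochains and $\Delta_1=\mathrm d^*\mathrm d+\mathrm d\mathrm d^*$ acts on periodic 1-cochains. The factor $\alpha^{nN/2}$ from the exact cochains is included in $C^n$.

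The spatial Laplacians on 0-cochains and 1-cochains are positive definite. Indeed, a closed cochain vanishing on the wall is zero or exact respectively, by summation along the tree. Write their eigenvalues as $2\cosh\omega-2$ and $2\cosh\omega'-2$, with all $\omega,\omega'>0$.

On temporal and on spatial components, $\Delta_1$ is $-\partial_t^2$ plus the corresponding spatial Laplacian. On $\mathbb Z/n$ the operator $-\partial_t^2+2\cosh\omega-2$ has determinant $e^{n\omega}(1\mp e^{-n\omega})^2$, with the upper sign in the periodic case. So the limit is

$$\mu_0^n\prod_\omega\frac{(1+e^{-n\omega})^2}{1-e^{-n\omega}}\prod_{\omega'}\frac1{1-e^{-n\omega'}}=\sum_{j\ge0}\mu_j^n,$$

for a summable sequence $\mu_0>\mu_1\ge\mu_2\ge\dots>0$ that does not depend on $n$.

*Step 4: the spectrum.* We use the following facts about a Hilbert–Schmidt operator $A$ [21, Ch. 9]. The function $\det_3(1-zA)$ is entire and is bounded by $\exp(C|z|^3\|A\|_{HS}^3)$. Near $0$ it equals $\exp(-\sum_{n\ge3}z^n\operatorname{Tr}A^n/n)$. Its zeros are the reciprocals of the non-zero eigenvalues, with algebraic multiplicity.

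By Step 2, the functions $\det_3(1-z\nu T)=\det_3(1-zT')$ form a normal family. By Step 3 they converge to the determinant of the diagonal operator $(\mu_j)$. Hurwitz's theorem shows that for large $\beta$, $T$ has an algebraically simple eigenvalue $\lambda$ whose modulus exceeds that of all others. Thus $(T/\lambda)^n$ converges in norm to a rank one projection $P_\lambda$. Let $\Omega$ span its range.

By Theorem 5.4, $P_\lambda\overline Q\subset\overline QP_\lambda$. Since $D(\overline Q)$ is dense, $\Omega\in D(\overline Q)$ and $\overline Q\Omega\in\mathbb C\Omega$. Nilpotence gives $\overline Q\Omega=0$. If $\Omega=\overline Q\Phi$, then $\Omega=\overline QP_\lambda\Phi=0$, which is false. So $\Omega$ has a non-zero class, and hence positive norm.

It follows that $(T_W/\lambda)^n$ converges to the projection onto this class. The kernel of $T_W$ is strictly positive. By the Perron–Frobenius theorem, $\lambda=\|T_W\|$ and the class is a multiple of the positive ground state. This proves (i) and (ii).

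*Step 5: infinite time.* The expectation of an odd element vanishes, so let $f$ be even and depend on the times $|t|\le t_0$, with $t_0\ge1$. Put $\Phi=\exp(-\frac12S_{\rm spatial}+\frac12s(\bar c\cdot r^0))\in\mathcal A_\Sigma$. Then

$$\langle f\rangle=\frac{[T^{M-t_0}\Phi,\;T_f\,T^{M-t_0}\Phi]}{[T^M\Phi,\;T^M\Phi]}.$$

Here $T_f$ is obtained by inserting $f$ in the integral that defines $T^{2t_0}$. It is Hilbert–Schmidt by the proof of Theorem 5.4.

The element $\Phi$ is closed and $\epsilon\Phi>0$, so $P_\lambda\Phi\ne0$. Hence $\langle f\rangle$ converges to $\lambda^{-2t_0}[\Omega,T_f\Omega]/[\Omega,\Omega]$. The last claim follows from Theorem 4.2(ii). ∎

## 7 Example: Fully Periodic Lattices

On a torus the tree breaks translation invariance. The Neuberger zero can also be removed without a tree, by a non-abelian version of Testa's winding gauge function [26].

Let $\Lambda$ be periodic in all directions. Remove the constant ghost modes as usual, by requiring $g_o=1$ and $b_o=c_o=\bar c_o=0$ at one site $o$. For $v\ne o$ define

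$$F_v=\kappa(Y_v),\qquad Y_v=\prod_{\mu=1}^dU_{v,v+\hat\mu}\,U_{v,v-\hat\mu}. \tag{7.1}$$

The weight is set to zero where some $Y_v\notin G^\circ$. The formula is the same at every site, and again $F=a^2\partial_\mu A_\mu+O(a^3)$.

**Theorem 7.1.** *Let $\tau(\Lambda)$ be the number of spanning trees of $\Lambda$. For the gauge (7.1), every $U$ and every $\xi>0$,*

$$Z_{\rm gf}(U)=\tau(\Lambda)^{\operatorname{rank}G}.$$

*So gauge invariant expectations are those of Wilson's theory. Moreover, $\langle sf\rangle=0$ for every polynomial $f$ in $b,c,\bar c$ with smooth coefficients.*

**Proof.** Consider the product of $e^{-|\kappa|^2/2\xi}$ with a tempered function. By Lemma 3.1(ii), it and all its derivatives along invariant vector fields tend to zero at the boundary of $G^\circ$. So its extension by zero is smooth on $G$.

In particular, the pull-back by $\kappa$ of the normalised Gaussian volume form is a smooth form on $G$ with integral one. Hence $Z_{\rm gf}(U)$ is the degree of the self-map $g\mapsto(Y_v(U^g))_{v\ne o}$ of $G^{\Lambda\setminus\{o\}}$.

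Gerstenhaber and Rothaus [6] proved the following. If a self-map of $G^k$ is given by $k$ words in the variables and in constants from $G$, with matrix of exponent sums $D$, then its degree is $(\det D)^{\operatorname{rank}G}$.

Here the words are $\prod_{w\sim v}g_vU_{vw}g_w^{-1}$. So $D$ is the graph Laplacian with the row and column of $o$ deleted, and $\det D=\tau(\Lambda)$ by Kirchhoff's theorem.

For the last claim, $e^{-S+s\Psi}sf=s(e^{-S+s\Psi}f)$. After the $b$-integration all coefficients are smooth functions of the links, by the first paragraph. The term $ib\cdot\partial_{\bar c}$ of $s$ has zero Berezin integral. The remaining terms integrate to zero because Haar measure is invariant and $\operatorname{tr}\operatorname{ad}X=0$ on $\mathfrak g$. ∎

For the $3\times3$ lattice, $\tau(\Lambda)=11664$. This is also the number of copies found by computer in [15] for the stereographic $U(1)$ gauge on generic orbits.

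## 8 Results and Conclusion

### 8.1 Summary of results

For lattice gauge theory in finite spatial volume, the questions of [2, §6.3–6.4] recalled in the introduction have the following answers.

- Lagrangian BRST exists non-perturbatively for every compact connected gauge group, with a nearest-neighbour gauge function and the standard nilpotent transformation (Theorems 4.2 and 7.1).
- In the gauge (4.1), the physical space is positive definite at every coupling, and $Q$ is the only selection condition needed (Theorem 5.2).
- Its physical space, physical algebra and transfer operator are those of the Dirac method (Theorems 5.2 and 5.4).
- On a slab at weak coupling, it reproduces Faddeev–Popov perturbation theory and has a BRST invariant vacuum (Theorems 6.3 and 6.4).

### 8.2 Further issues

We have not taken the continuum limit or the limit of infinite spatial volume. The threshold $\beta_0$ in Theorem 6.4 depends on $\Sigma$. The Faddeev–Popov determinant need not be positive, and we do not claim that $T$ has a logarithm on the unphysical states.

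The third order terms in (4.1) single out the direction of the tree. A continuum limit of gauge dependent correlation functions can therefore be expected to need BRST exact counterterms. There is room for these. The proof of Theorem 4.2 uses only that $r$ is real, bounded and tempered. Section 5 uses in addition only a reflection symmetric splitting $r=r^0+r^++r^-$ that is the same at all times.

## Bibliography

[1] C. Becchi, A. Rouet and R. Stora. Renormalization of gauge theories. *Ann. Physics* 98 (1976) 287.

[2] P. Costello. *The Mathematical Structure of the Quantum BRST Constraint Method*. PhD thesis, University of New South Wales. arXiv:0905.3570.

[3] M. Creutz. Gauge fixing, the transfer matrix, and confinement on a lattice. *Phys. Rev. D* 15 (1977) 1128.

[4] N. Düchting, S. V. Shabanov and T. Strobl. BRST inner product spaces and the Gribov obstruction. arXiv:hep-th/9808151.

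[5] K. Fujikawa. Dynamical stability of the BRS supersymmetry and the Gribov problem. *Nuclear Phys. B* 223 (1983) 218.

[6] M. Gerstenhaber and O. S. Rothaus. The solution of sets of equations in groups. *Proc. Nat. Acad. Sci. USA* 48 (1962) 1531.

[7] M. Golterman and Y. Shamir. SU(N) chiral gauge theories on the lattice. arXiv:hep-lat/0404011.

[8] V. N. Gribov. Quantization of non-Abelian gauge theories. *Nuclear Phys. B* 139 (1978) 1.

[9] M. Henneaux and C. Teitelboim. *Quantization of Gauge Systems*. Princeton University Press, 1992.

[10] P. Hirschfeld. Strong evidence that Gribov copying does not affect the gauge theory functional integral. *Nuclear Phys. B* 157 (1979) 37.

[11] S. S. Horuzhy and A. V. Voronin. Remarks on mathematical structure of BRST theories. *Comm. Math. Phys.* 123 (1989) 677.

[12] T. Kugo and I. Ojima. Local covariant operator formalism of non-Abelian gauge theories and quark confinement problem. *Progr. Theoret. Phys. Suppl.* 66 (1979) 1.

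[13] M. Lüscher. Construction of a selfadjoint, strictly positive transfer matrix for Euclidean lattice gauge theories. *Comm. Math. Phys.* 54 (1977) 283.

[14] R. Mañé. Generic properties and problems of minimizing measures of Lagrangian systems. *Nonlinearity* 9 (1996) 273.

[15] D. Mehta, N. S. Daleo, J. D. Hauenstein and C. Seaton. Gauge-fixing on the lattice via orbifolding. *Phys. Rev. D* 90 (2014) 054504.

[16] H. Neuberger. Nonperturbative BRS invariance. *Phys. Lett. B* 175 (1986) 69; Nonperturbative BRS invariance and the Gribov problem. *Phys. Lett. B* 183 (1987) 337.

[17] K. Osterwalder and E. Seiler. Gauge field theories on a lattice. *Ann. Physics* 110 (1978) 440.

[18] M. Schaden. Equivariant gauge fixing of SU(2) lattice gauge theory. *Phys. Rev. D* 59 (1999) 014508.

[19] Y. Shamir. The Standard Model from a new phase transition on the lattice. arXiv:hep-lat/9512019.

[20] Y. Shamir and M. Golterman. Non-perturbative BRST invariance and what it might be good for. arXiv:hep-lat/0209003.

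[21] B. Simon. *Trace Ideals and Their Applications*, second edition. American Mathematical Society, 2005.

[22] I. M. Singer. Some remarks on the Gribov ambiguity. *Comm. Math. Phys.* 60 (1978) 7.

[23] L. von Smekal, D. Mehta, A. Sternbeck and A. G. Williams. Modified lattice Landau gauge. arXiv:0710.2410; L. von Smekal, A. Jorkowski, D. Mehta and A. Sternbeck. Lattice Landau gauge via stereographic projection. arXiv:0812.2992.

[24] L. von Smekal and M. Bischoff. Lattice BRST without Neuberger 0/0 problem. arXiv:1302.3183.

[25] L. von Smekal, M. Ghiotti and A. G. Williams. Decontracted double BRST on the lattice. *Phys. Rev. D* 78 (2008) 085016.

[26] M. Testa. Lattice gauge fixing, Gribov copies and BRST symmetry. *Phys. Lett. B* 429 (1998) 349.

[27] H. Karcher and J. C. Wood. Non-existence results and growth properties for harmonic maps and forms. *J. Reine Angew. Math.* 353 (1984) 165.
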